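\documentclass{article}
\usepackage[sort,authoryear]{natbib}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Cov}{\textup{Cov}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\hSigma}{\widehat{\Sigma}}

\title{Exact rank verification for multivariate Gaussian data\\ with unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Can we confirm that the $K$ largest entries of a Gaussian vector have the $K$ largest means, and say by how much, when the covariance has to be estimated? For a known covariance, \cite{Sood} shows that this can be done without a multiplicity correction. We remove the assumption that the covariance is known. Given a Wishart estimate with $\nu\ge3$ degrees of freedom, we construct a closed-form test for every margin $\delta\in\R$, along with a finite confidence lower bound for the gap between the selected and unselected means. Both are valid in finite samples, conditional on the selected set, for every covariance and every dimension $n$, however large $n$ is compared to $\nu$. The worst-case error equals the nominal level, and the critical values do not depend on $n$ or $K$. The proof uses the isocapacitary inequality. For $\delta\ge0$ we also show that any valid two-sided two-sample thresholds that are independent of the observed means may be used, which covers unknown unequal variances. At $\delta=0$ our test is the most powerful one that is monotone in the pairwise $t$-statistics. Finally, we obtain the known-covariance test as a limit of tests that are valid in finite samples.
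\end{abstract}

\section{Introduction and results}
\label{sec:intro}

\subsection{Motivation}

When populations are ranked by noisy estimates, the size of the noise usually has to be estimated too. Two common situations illustrate this. \newline

\noindent\textbf{Many models, few replications: } Each of $n$ models is scored on the same $m$ independent replications of an experiment. Replications are expensive, so $m$ may be five while $n$ is in the hundreds, and the scores are correlated in an unknown way. Does the model with the best average score have the best expected score, and how large is its lead? \newline

\noindent\textbf{Small trials with unequal variances: } A trial compares $n$ treatments using independent arms of modest and unequal sizes. Each arm has its own unknown variance. Can ordinary two-sample tests confirm the leading treatment? \newline

In both situations we observe $X\sim N(\mu,\Sigma)$, together with information about $\Sigma$ that is independent of $X$. Fix $1\le K<n$, let $S$ hold the indices of the $K$ largest entries of $X$, and define the gap
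\[
\Delta_S=\min_{i\in S}\mu_i-\max_{j\notin S}\mu_j .
\]
For a given $\delta\in\R$, we would like to reject the data dependent null $\Delta_S\le\delta$. We say that a procedure is \emph{valid conditional on $S$} at level $\alpha$ if $P(\text{reject}\mid S=s)\le\alpha$ for every $\mu$, $\Sigma$ and $s$ with $\Delta_s\le\delta$ and $P(S=s)>0$. Such a procedure also controls the error marginally.

The main theorem of \cite{Sood} gives such a procedure when $\Sigma$ is known. It conditions on what is left of $X$ after regressing out one difference $X_i-X_j$, and this residual cannot be computed without $\Sigma$. In our first example the sample covariance has rank four, so treating it as the truth is not justified. A Bonferroni correction of the pairwise $t$-tests is costly as well, since with $\nu$ degrees of freedom its critical value grows at least like $n^{1/\nu}$. This paper shows that neither knowledge of $\Sigma$ nor a correction is needed.

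\subsection{Method and theoretical results}

Throughout, $\alpha\in(0,1/2)$, and all we ask of $\Sigma$ is that $v_{ij}^2=\Var(X_i-X_j)$ be positive for $i\ne j$. Except in \Cref{thm:transfer}, we assume that we observe
\begin{equation}
\label{eq:model}
X\sim N(\mu,\Sigma),\qquad \hSigma=\frac1\nu\sum_{k=1}^{\nu}\xi_k\xi_k^\top,
\end{equation}
where $\xi_1,\dots,\xi_\nu$ are i.i.d.\ $N(0,\Sigma)$ and independent of $X$. The sample mean of $m$ i.i.d.\ Gaussian vectors and their sample covariance divided by $m$ have this form, with $\nu=m-1$. Define
\[
\hat v_{ij}^2=\hSigma_{ii}-2\hSigma_{ij}+\hSigma_{jj},\qquad
T^\delta_{ij}=\frac{X_i-X_j-\delta}{\hat v_{ij}},\qquad
T^\delta=\min_{i\in S,\,j\notin S}T^\delta_{ij}.
\]
Our method uses two numbers. The first, $T^\delta$, is the weakest evidence for the margin $\delta$. The second, $T^0>0$, measures how close we came to selecting a different set.

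Let $G(u)$ be the probability that the first coordinate of a uniform point on the unit sphere of $\R^{\nu+1}$ exceeds $u$. This coordinate has density $g(u)\propto(1-u^2)^{\nu/2-1}$ on $(-1,1)$, and $G(t/\sqrt{\nu+t^2})$ is the upper tail at $t$ of Student's distribution with $\nu$ degrees of freedom. We write $t_q$ for the $q$ quantile of that distribution, $z_q$ for the $q$ quantile of $N(0,1)$, and $\bPhi=1-\Phi$.

\Cref{thm:method} is our main result. In \Cref{sec:method_proof} we prove a version of it for any polyhedral selection event and any linear target.

\begin{theorem}[Studentized rank verification]
\label{thm:method}
Let $\nu\ge3$ and $\delta\in\R$. The procedure that rejects $\Delta_S\le\delta$ when
\begin{equation}
\label{eq:method}
p_\nu(T^\delta,T^0)\le\alpha,\qquad\text{where}\quad
p_\nu(d,h)=\frac{G\big(d/\sqrt{\nu+d^2}\,\big)}{G\big((d-h)/\sqrt{\nu+d^2}\,\big)},
\end{equation}
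is valid conditional on $S$ at level $\alpha$. For every $\Sigma$ and $s$, the supremum over $\mu$ of its conditional probability of a false rejection equals $\alpha$.
\end{theorem}

At $\delta=0$ the denominator in \eqref{eq:method} is $1/2$, and we reject exactly when
\begin{equation}
\label{eq:paired}
T^0\ge t_{1-\alpha/2},
\end{equation}
that is, when every unadjusted two-sided paired $t$-test between $S$ and its complement rejects. \Cref{cor:bound}, proved in \Cref{sec:bound_proof}, describes the test at other values of $\delta$ and inverts it.

\begin{corollary}[Confidence lower bound]
\label{cor:bound}
Let $\nu\ge3$. There is a non-increasing function $\kappa:(0,\infty)\to[t_{1-\alpha},\infty)$, depending only on $\nu$ and $\alpha$, such that \eqref{eq:method} holds if and only if $T^\delta\ge\kappa(T^0)$. It satisfies $\kappa(t_{1-\alpha/2})=t_{1-\alpha/2}$, and $\kappa(h)=t_{1-\alpha}$ for $h\ge t_{1-\alpha}+(\nu+t_{1-\alpha}^2)^{1/2}$. The bound
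\[
\widehat\Delta=\min_{i\in S,\,j\notin S}\big\{X_i-X_j-\kappa(T^0)\,\hat v_{ij}\big\}
\]
is almost surely finite and satisfies $P(\Delta_S>\widehat\Delta\mid S)\ge1-\alpha$.
\end{corollary}

So when the selection is clear-cut, $\widehat\Delta$ is the smallest of the ordinary \emph{one-sided} $t$ bounds, just as if $S$ had been fixed in advance. Computing it takes $O(K(n-K))$ operations and one scalar root search. The minima $T^\delta$ and $T^0$ may come from different pairs, and this matters: \Cref{sec:naive_appdx} shows that checking \eqref{eq:method} for each pair separately does not control the error.

When $\delta\ge0$, a simpler and more conservative rule needs no Wishart structure at all. We prove the next result in \Cref{sec:transfer_proof}.

\begin{theorem}[From two-sample tests to rank verification]
\label{thm:transfer}
Let $X\sim N(\mu,\Sigma)$, and let $(C_{ij})_{i\ne j}$ be a collection of non-negative random thresholds that is independent of $X$. Define
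\[
\alpha^*=\max_{i\ne j}P\big(|X_i-X_j-(\mu_i-\mu_j)|\ge C_{ij}\big).
\]
For $\delta\ge0$, reject $\Delta_S\le\delta$ when $X_i-X_j-\delta\ge C_{ij}$ for all $i\in S$ and $j\notin S$. Conditional on $S$, the probability of a false rejection is at most $\alpha^*$. If $\delta=0$ and the law of the thresholds does not depend on $\mu$, then the supremum of this probability over $\mu$ and $s$ equals $\alpha^*$.
\end{theorem}

In particular, \eqref{eq:paired} is valid for every $\nu\ge1$. \Cref{thm:transfer} also settles our second example, as we explain in \Cref{sec:special_appdx}.

We next compare with the known-covariance test. Let $a$ and $b$ range over the pairs in $S\times S^c$. Let $D^\delta_a$ and $D^\delta$ be $T_a^\delta$ and $T^\delta$ with $v$ in place of $\hat v$, and let $\rho_{ab}$ be the correlation between the differences indexed by $a$ and $b$. With the convention $\min\emptyset=\infty$, the test in Theorem 1 and Section 2.1 of \cite{Sood} rejects when $p_\Sigma\le\alpha$, where
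\begin{equation}
\label{eq:known}
p_\Sigma=\max_a\frac{\bPhi(D^\delta_a)-\bPhi(D^\delta_a+h_a^+)}{\bPhi(D^\delta_a-h_a^-)-\bPhi(D^\delta_a+h_a^+)},\qquad
h_a^-=\min_{b:\,\rho_{ab}>0}\frac{D^0_b}{\rho_{ab}},\qquad
h_a^+=\min_{b:\,\rho_{ab}<0}\frac{D^0_b}{|\rho_{ab}|}.
\end{equation}

\begin{theorem}[Recovering the known-covariance test]
\label{thm:limit}
Fix $n$, $K$, $\mu$, $\Sigma$ and $\delta\in\R$.
\begin{enumerate}[label=(\alph*)]
\item As $\nu\to\infty$, $p_\nu(T^\delta,T^0)$ converges in probability to $p_\infty=\bPhi(D^\delta)/\bPhi(D^\delta-D^0)$, and $p_\Sigma\le p_\infty$. Suppose that one pair $a$ attains both $D^\delta$ and $D^0$, as always happens if $\delta=0$ or if the $v_{ij}$ are all equal. Then $p_\Sigma\ge p_\infty/(1+p_\infty)$, and $p_\Sigma=p_\infty$ if $\rho_{ab}\ge0$ for all $b$.
\item For each $\nu\ge2$, the p-value \eqref{eq:variant} below gives a test that is valid conditional on $S$ with $\Sigma$ unknown. It converges in probability to $p_\Sigma$ as $\nu\to\infty$.
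\end{enumerate}
\end{theorem}

The proof is in \Cref{sec:limit_proof}. Part (b) exhibits the test of \cite{Sood}, for every $\delta$ and $\Sigma$, as a limit of tests that do not use $\Sigma$. These tests spend a vanishing part of the level on estimating the correlations. \Cref{thm:method}'s test spends nothing on this, but it ignores the correlations. By part (a) that costs little in the limit, except possibly when $\delta\ne0$ and the two minima come from different pairs.

One might hope for a valid test with both advantages, one that contains \eqref{eq:paired} for every $\nu$ and also converges to the known-covariance test. Our last result, proved in \Cref{sec:optimal_proof}, rules this out.

\begin{theorem}[Limits to improvement]
\label{thm:optimal}
Let $\delta=0$ and $\nu\ge1$, and consider any test that is valid conditional on $S$ at level $\alpha$ under \eqref{eq:model}.
\begin{enumerate}[label=(\alph*)]
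\item Suppose that on each event $\{S=s\}$ the rejection indicator is a coordinatewise non-decreasing function of $(T^0_{ij})_{i\in s,j\notin s}$. Then the test rejects only when \eqref{eq:paired} holds.
\item Let $n=3$ and $K=1$, and suppose that the test, monotone or not, rejects whenever \eqref{eq:paired} holds. Then, for positive definite $\Sigma$, it almost surely does not reject when one of the two statistics $T^0_{ij}$, $i\in S$, $j\notin S$, is below $t_{1-\alpha/2}$ and the other is above it.
\end{enumerate}
\end{theorem}

To see why (b) rules out the test we hoped for, take $\rho_{12,13}<0$. At a point with $D^0_{12}=z_{1-\alpha/2}<D^0_{13}$, both ratios in \eqref{eq:known} are strictly below $\alpha$. By continuity, the known-covariance test rejects with positive probability while $D^0_{12}<z_{1-\alpha/2}<D^0_{13}$. When $\Sigma$ is unknown, these extra rejections can only be had by giving up part of \eqref{eq:paired}.

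Two questions remain open. Our proof of \Cref{thm:method} needs $\nu\ge3$, so for smaller $\nu$ we only have \Cref{thm:transfer} and, at $\nu=2$, \Cref{thm:limit}(b). Also, for $\delta\ne0$ we do not know whether the sample correlations can enlarge the region \eqref{eq:method} without using up some of the level.

\subsection{Related work}

\cite{Gutmann} prove that an unadjusted two-sided test verifies the winner among independent Gaussians with a common variance, and they allow this one variance to be estimated. \cite{Stefansson} obtain a corresponding confidence bound. \cite{Hung} treat Schur concave exponential families. They combine selective tests with the union null argument of \cite{Berger}, and we follow them in this. \cite{Goldwasser} handle independent Gaussians with known unequal variances and name unknown variances as a direction for future work. The closest work to ours is \cite{Sood}, which allows any known covariance. With $C_{ij}=z_{1-\alpha/2}v_{ij}$, \Cref{thm:transfer} reduces to the validity of the simple rule in Theorem 2 of that paper.

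Our starting point is the polyhedral decomposition of \cite{Lee}. When $n=2$, \eqref{eq:method} is a selective $t$-test in the sense of \cite{Fithian}, who remove a single unknown scale by conditioning on a sum of squares. What is new here is that this two-sample formula, evaluated at two minima, stays valid when the whole covariance is unknown. \cite{Chen} give exact selective tests after clustering under an unknown covariance. Their null sets entire mean vectors equal, which provides a rotational invariance that is absent when only one contrast is constrained. \cite{Bakshi} obtain conditional inference for the means of randomized winners, with a known or consistently estimated covariance. \cite{Neuhof} build rank intervals for leaderboards from paired $t$-tests with a multiplicity correction.

\Cref{lem:poles} below is a higher dimensional relative of the area bound of \cite{Polya} for lemniscates, and it rests on the classical isocapacitary inequality \citep{PolyaSzego}. \Cref{thm:limit}(b) uses the confidence set device of \cite{BergerBoos}. \Cref{thm:optimal}(a) is the conditional analog of the optimality of the min test among monotone tests \citep{Lehmann,Laska}. For the unconditional problem with known covariance, non-monotone improvements of the min test exist \citep{Liu}, and we do not claim that \eqref{eq:paired} is admissible among all tests.

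\section{Proofs}
\label{sec:proofs}

We begin with a reduction that several of the proofs share. Let $Y_b=\eta_b^\top X-e_b$, for $b=0,1,\dots,N$, be affine functions of $X$ with variances $v_b^2>0$. We think of $Y_0$ as the target and of
\[
\cE=\{Y_b>0\text{ for }b=1,\dots,N\}
\]
as the selection event, which we assume has positive probability. For rank verification we fix a set $s$ with $\Delta_s\le\delta$ and a pair $a=(i,j)\in s\times s^c$ with $\mu_i-\mu_j\le\delta$. We then take $Y_0=X_i-X_j-\delta$ and let $Y_1,\dots,Y_N$ be the differences $X_k-X_\ell$ for $(k,\ell)\in s\times s^c$. Thus $\E Y_0\le0$ and, up to a null set, $\cE=\{S=s\}$.

Set $Z=(Y_0-\E Y_0)/v_0$ and, for $b\ge1$, set $c_b=\Cov(Y_b,Z)$ and $R_b=Y_b-c_bZ$. Then $Z\sim N(0,1)$ is independent of $R=(R_1,\dots,R_N)$, and
\[
\cE=\{L<Z<U\}\cap\{R_b>0\text{ whenever }c_b=0\},\qquad
L=\max_{b:\,c_b>0}\frac{-R_b}{c_b},\qquad U=\min_{b:\,c_b<0}\frac{-R_b}{c_b},
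\]
where $\max\emptyset=-\infty$. If $L$ is finite, let $*$ be the first index attaining the maximum, so that
\begin{equation}
\label{eq:binding}
Y_*=c_*(Z-L),\qquad 0<c_*\le v_*.
\end{equation}
The index $*$ is a function of $R$, and is therefore independent of any variance estimate that is independent of $X$. Our tests cannot identify $*$, but they examine every constraint and so they examine this one. The analysis uses only the indices $0$ and $*$, which is why $N$ plays no role.

\begin{lemma}
\label{lem:reduction}
Let $F$ be an event and $\beta\ge0$. Suppose that for each value of $R$ there is a non-decreasing function $\pi:(L,\infty)\to[0,1]$ such that $P(F\mid R,Z)\le\pi(Z)$ on $\cE$ and $\int_L^\infty\pi\,d\Phi\le\beta\,\bPhi(L)$. Then $P(F\mid\cE)\le\beta$.
\end{lemma}

\begin{proof}
Given $R$ and $\cE$, the variable $Z$ is a standard Gaussian truncated to $(L,U)$. Because $\pi$ is non-decreasing, its Gaussian average over $(L,U)$ is at most its Gaussian average over $(L,\infty)$, which is at most $\beta$. Now average over $R$.
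\end{proof}

For the tightness statements we use the following \emph{two-sample limit}. Fix $\Sigma$, $s$, $i\in s$ and $j\notin s$. Put $\mu_i=\delta$ and $\mu_j=0$, give the other members of $s$ mean $B$ and the other non-members mean $-B$, and let $B\to\infty$ with $X-\mu$ and the variance estimates held fixed. The null $\Delta_s\le\delta$ holds throughout. Almost surely, the indicator of $\{S=s\}$ tends to that of $\{X_i>X_j\}$, and $X_k-X_\ell\to\infty$ for every other pair $(k,\ell)\in s\times s^c$.

\subsection{Proof of \Cref{thm:method}}
\label{sec:method_proof}

Write $\hat v_b^2=\eta_b^\top\hSigma\eta_b$. We will prove the following more general statement.

\begin{proposition}
\label{prop:polyhedral}
Under \eqref{eq:model} with $\nu\ge3$, if $\E Y_0\le0$, then
\[
P\Big(p_\nu\Big(\frac{Y_0}{\hat v_0},\ \min_{1\le b\le N}\frac{Y_b}{\hat v_b}\Big)\le\alpha\ \Big|\ \cE\Big)\le\alpha .
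\]
\end{proposition}

We first show that the rejection region is convex. We then use convexity to show that the worst case is when $\hat v_0$ and $\hat v_*$ are proportional, and in that case we compute the error exactly. Rescale the rejection region to
\[
\Gamma=\Big\{(x,w)\in\R\times(0,\infty):\ G\Big(\frac{x}{\sqrt{1+x^2}}\Big)\le\alpha\,G\Big(\frac{x-w}{\sqrt{1+x^2}}\Big)\Big\},
\]
so that $p_\nu(d,h)\le\alpha$ if and only if $(d,h)/\sqrt\nu\in\Gamma$. Let $x_\alpha=t_{1-\alpha}/\sqrt\nu>0$. We call a set \emph{increasing} if raising a coordinate of one of its points never leads out of it.

\begin{lemma}
\label{lem:convex}
We have $\Gamma=\{(x,w):x\ge x_\alpha,\ w\ge f(x)\}$, where $f$ is continuous, convex and strictly decreasing on $[x_\alpha,\infty)$, with $f(x_\alpha)=x_\alpha+\sqrt{1+x_\alpha^2}$ and $f(x)\to0$ as $x\to\infty$. In particular, $\Gamma$ is a closed, convex and increasing subset of $(0,\infty)^2$.
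\end{lemma}

\begin{proof}
We start with the Mills ratio $\psi=G/g$ on $(-1,1)$. Let $k=\nu/2-1>0$. Substituting $1-(1-u)t$ for the variable of integration in $G(u)=\int_u^1g$ gives
\[
\psi(u)=\int_0^1t^k\,(1-u)\Big(t+\frac{2(1-t)}{1+u}\Big)^k\,dt .
\]
As a function of $u$, the expression in large parentheses is a sum of log-convex functions. Its $k$th power is therefore log-convex, hence convex, and it is positive and decreasing. A product of positive, decreasing, convex functions has the same three properties. So $\psi$ is decreasing and convex.

Let $u_\alpha=x_\alpha/\sqrt{1+x_\alpha^2}$, so that $G(u_\alpha)=\alpha$. Define the continuous map $\Lambda:[u_\alpha,1]\to[-1,1]$ by $G(\Lambda(u))=G(u)/\alpha$. Then $\Lambda(u_\alpha)=-1$, $\Lambda(1)=1$, and $\Lambda(u)<u$ for $u<1$. Differentiating on $(u_\alpha,1)$ gives
\[
\Lambda'(u)=\frac{\psi(\Lambda(u))}{\psi(u)}\ge1,\qquad
\Lambda''(u)=\frac{\psi(\Lambda(u))}{\psi(u)^2}\big[\psi'(\Lambda(u))-\psi'(u)\big]\le0 .
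\]

Now write $r=\sqrt{1+x^2}$ and $u=x/r$. If $x<x_\alpha$, then $G(u)>\alpha$ and $(x,w)\notin\Gamma$. If $x\ge x_\alpha$, then $(x,w)\in\Gamma$ if and only if $(x-w)/r\le\Lambda(u)$, that is,
\[
w\ge f(x):=x-r\Lambda(u)=r\big(u-\Lambda(u)\big)>0 .
\]
Since $dr/dx=u$ and $du/dx=r^{-3}$,
\[
f''(x)=\frac{u\Lambda'(u)-\Lambda(u)}{r^3}-\frac{\Lambda''(u)}{r^5}\ge0,
\]
where we used $u>0$, $\Lambda'\ge1$ and $\Lambda(u)<u$. Concavity of $\Lambda$ gives $1-\Lambda(u)\le2(1-u)/(1-u_\alpha)$. Hence $f(x)\le r(1-\Lambda(u))\le2(r-x)/(1-u_\alpha)$, which tends to zero. A positive convex function that tends to zero is strictly decreasing.
\end{proof}

The next lemma is where we need $\nu\ge3$. The Newtonian capacity of a compact set $A\subset\R^\nu$ is the supremum of $\sigma(A)$ over positive measures $\sigma$ on $A$ that satisfy $\int|y-y'|^{2-\nu}\,d\sigma(y)\le1$ for all $y'\in\R^\nu$. A ball of radius $r$ has capacity $r^{\nu-2}$ \citep[Chapter II]{Landkof}. The isocapacitary inequality states that the capacity of a compact set is at least that of the ball with the same volume \citep{PolyaSzego,LiebLoss}.

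\begin{lemma}
\label{lem:poles}
Let $\nu\ge3$ and $y\sim N(0,I_\nu)$. For any $z\in\R^\nu$, $\lambda\in[0,1]$ and $r>0$,
\[
P\Big(\frac{\lambda}{|y|}+\frac{1-\lambda}{|y-z|}\ge\frac1r\Big)\le P(|y|\le r).
\]
\end{lemma}

\begin{proof}
Let $A\subset\R^\nu$ be the set on which the inequality on the left holds, poles included. It is compact. Since $t\mapsto t^{\nu-2}$ is convex and increasing on $[0,\infty)$,
\[
\lambda|y|^{2-\nu}+(1-\lambda)|y-z|^{2-\nu}\ge r^{2-\nu}\qquad\text{for }y\in A .
\]
Integrate this against any measure $\sigma$ allowed in the definition of capacity. The left side integrates to at most $1$, so $\sigma(A)\le r^{\nu-2}$. Thus $A$ has capacity at most $r^{\nu-2}$, and by the isocapacitary inequality its volume is at most that of a ball of radius $r$. The Gaussian density decreases in $|y|$, so no set of at most this volume has more probability than the centered ball.
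\end{proof}

\begin{lemma}
\label{lem:exact}
Let $Z\sim N(0,1)$ and $y\sim N(0,I_\nu)$ be independent. For every $L\in\R$,
\[
P\Big(\Big(\frac{Z}{|y|},\frac{Z-L}{|y|}\Big)\in\Gamma\Big)=\alpha\,\bPhi(L).
\]
\end{lemma}

\begin{proof}
Let $Q=(Z^2+|y|^2)^{1/2}$ and $V=Z/Q$. Then $V$ is independent of $Q$, and $G(V)$ is uniform. The event in question says that $V>L/Q$ and $G(V)\le\alpha G(L/Q)$, and the second condition implies the first almost surely. Its probability is therefore $\alpha\,\E[G(L/Q)]=\alpha P(V>L/Q)=\alpha P(Z>L)$.
\end{proof}

\begin{proof}[Proof of \Cref{prop:polyhedral}]
We apply \Cref{lem:reduction} to the rejection event $F$. Condition on $R$, and let $y\in\R^\nu$ have entries $y_k=\eta_0^\top\xi_k/v_0$. Then $y\sim N(0,I_\nu)$ and $\hat v_0=v_0|y|/\sqrt\nu$. Because $\E Y_0\le0$,
\begin{equation}
\label{eq:first}
\frac{Y_0}{\hat v_0}\le\sqrt\nu\,\frac{Z}{|y|}.
\end{equation}
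If $L=-\infty$, we use only that rejection forces $Z/|y|\ge x_\alpha$. The function $\pi(\zeta)=P(\zeta\ge x_\alpha|y|)$ is non-decreasing and has $\int\pi\,d\Phi=\alpha$, as required.

Suppose now that $L$ is finite, and define $z\in\R^\nu$ by $z_k=y_k-\eta_*^\top\xi_k/c_*$. Since $\Cov(\eta_*^\top\xi_k,y_k)=c_*$, the Gaussian vectors $y$ and $z$ are independent. They are also jointly independent of $Z$. We have $\hat v_*=c_*|y-z|/\sqrt\nu$, so by \eqref{eq:binding}
\begin{equation}
\label{eq:second}
\min_{1\le b\le N}\frac{Y_b}{\hat v_b}\le\frac{Y_*}{\hat v_*}=\sqrt\nu\,\frac{Z-L}{|y-z|}.
\end{equation}
As $\Gamma$ is increasing, \eqref{eq:first} and \eqref{eq:second} show that on $F\cap\cE$
\begin{equation}
\label{eq:implied}
\Big(\frac{Z}{|y|},\frac{Z-L}{|y-z|}\Big)\in\Gamma .
\end{equation}
We claim that, given $z$ and $Z=\zeta>L$, the probability of \eqref{eq:implied} is at most
\[
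\pi(\zeta)=P\Big(\Big(\frac{\zeta}{|y|},\frac{\zeta-L}{|y|}\Big)\in\Gamma\Big).
\]
If $\zeta\le0$, both probabilities vanish. Otherwise, by \Cref{lem:convex}, the set
\[
\Gamma_\zeta=\{(q_1,q_2):(\zeta q_1,(\zeta-L)q_2)\in\Gamma\}
\]
is non-empty, closed, convex and increasing, and it lies in $\{q_1\ge x_\alpha/\zeta\}$. So there is an $r\in(0,\infty)$ such that $(q,q)\in\Gamma_\zeta$ if and only if $q\ge1/r$. This gives $\pi(\zeta)=P(|y|\le r)$. The point $(1/r,1/r)$ lies on the boundary of $\Gamma_\zeta$, so there is a supporting line through it. Its inward normal has non-negative entries because $\Gamma_\zeta$ is increasing. Hence, for some $\lambda\in[0,1]$,
\[
\Gamma_\zeta\subset\{(q_1,q_2):\lambda q_1+(1-\lambda)q_2\ge1/r\}.
\]
The event \eqref{eq:implied} says that $(1/|y|,1/|y-z|)\in\Gamma_\zeta$, and the claim follows from \Cref{lem:poles}.

Averaging over $z$ gives $P(F\mid R,Z)\le\pi(Z)$ on $\cE$. The function $\pi$ is non-decreasing because $\Gamma$ is increasing, and $\int_L^\infty\pi\,d\Phi=\alpha\bPhi(L)$ by \Cref{lem:exact}. \Cref{lem:reduction} completes the proof.
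\end{proof}

In the rank verification problem, on $\{S=s\}$ we have $T^\delta\le Y_0/\hat v_0$ and $T^0=\min_bY_b/\hat v_b$. Since $\Gamma$ is increasing, \eqref{eq:method} implies the event in \Cref{prop:polyhedral}. This proves validity. In the two-sample limit, both minima are eventually attained at $(i,j)$, and
\[
\frac{(T^\delta_{ij},T^0_{ij})}{\sqrt\nu}=\Big(\frac Z{|y|},\frac{Z-L}{|y|}\Big),\qquad \{X_i>X_j\}=\{Z>L\},\qquad\text{with }L=-\delta/v_{ij}.
\]
By \Cref{lem:exact} and bounded convergence, the conditional error tends to $\alpha$. This proves \Cref{thm:method}.

\subsection{Proof of \Cref{cor:bound}}
\label{sec:bound_proof}

Define $\kappa(h)=\sqrt\nu\,\min\{x\ge x_\alpha:f(x)\le h/\sqrt\nu\}$. By \Cref{lem:convex}, $\kappa$ is finite and non-increasing, and $p_\nu(d,h)\le\alpha$ if and only if $d\ge\kappa(h)$. Moreover, $\kappa(h)=t_{1-\alpha}$ as soon as $h\ge\sqrt\nu f(x_\alpha)=t_{1-\alpha}+(\nu+t_{1-\alpha}^2)^{1/2}$. At $x=t_{1-\alpha/2}/\sqrt\nu$ we have $G(u)=\alpha/2$, so $\Lambda(u)=0$ and $f(x)=x$. Since $f$ is strictly decreasing, $\kappa(t_{1-\alpha/2})=t_{1-\alpha/2}$.

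The inequality $T^\delta\ge\kappa(T^0)$ is equivalent to $\delta\le\widehat\Delta$. Applying \Cref{thm:method} on $\{S=s\}$ with the non-random margin $\delta=\Delta_s$ gives $P(\Delta_s\le\widehat\Delta\mid S=s)\le\alpha$.

\subsection{Proof of \Cref{thm:transfer}}
\label{sec:transfer_proof}

Here and in the next proof we use the fact that $\bPhi$ is log-concave, so that
\begin{equation}
\label{eq:logconcave}
x\mapsto\bPhi(x+h)/\bPhi(x)\text{ is non-increasing for each }h\ge0.
\end{equation}
Let $W_b=C_b/v_b$. By independence, the definition of $\alpha^*$ says that $\E[\bPhi(W_b)]\le\alpha^*/2$ for every pair $b$. We apply \Cref{lem:reduction} with $\beta=\alpha^*$. Condition on $R$, which does not change the law of the thresholds. \newline

\noindent\textbf{Case one: $L<0$.} Rejection requires $Y_0\ge C_a$. Since $\E Y_0\le0$, this forces $Z\ge W_a$. Take $\pi(\zeta)=P(W_a\le\zeta)$. Then
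\[
\int_L^\infty\pi\,d\Phi=\E[\bPhi(W_a)]\le\alpha^*/2\le\alpha^*\bPhi(L).
\]

\noindent\textbf{Case two: $L\ge0$.} Since $\delta\ge0$, rejection requires $Y_*\ge C_*$. By \eqref{eq:binding}, this forces $Z-L\ge C_*/c_*\ge W_*$. Take $\pi(\zeta)=P(W_*\le\zeta-L)$. By \eqref{eq:logconcave},
\[
\int_L^\infty\pi\,d\Phi=\E[\bPhi(L+W_*)]\le\bPhi(L)\,\frac{\E[\bPhi(W_*)]}{\bPhi(0)}\le\alpha^*\bPhi(L).
\]

This proves the bound. For tightness at $\delta=0$, take a pair $(i,j)$ attaining $\alpha^*$ and any $s$ that contains $i$ but not $j$. In the two-sample limit, the conditional error tends to $P(X_i-X_j\ge C_{ij})/(1/2)=\alpha^*$.

\subsection{Proof of \Cref{thm:limit}}
\label{sec:limit_proof}

As $\nu\to\infty$, $\hSigma\to\Sigma$ in probability. Also, $\sqrt\nu$ times a coordinate of a uniform point on the sphere converges in law to $N(0,1)$. Hence
\begin{equation}
\label{eq:clt}
G\big(t/\sqrt{\nu+d^2}\,\big)\to\bPhi(t)\quad\text{uniformly over }t\in\R\text{ and bounded }d.
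\end{equation}

\noindent\textbf{Part (a).} The convergence follows from \eqref{eq:clt}. For $A_1\ge A_2>A_3\ge0$, the ratio $(A_2-A_3)/(A_1-A_3)$ is non-increasing in both $A_1$ and $A_3$. Since $h_a^\pm\ge D^0$, the $a$th ratio in \eqref{eq:known} is at most $\bPhi(D_a^\delta)/\bPhi(D_a^\delta-D^0)$. By \eqref{eq:logconcave}, this is at most $p_\infty$.

If $a$ attains both minima, then $h_a^-=D^0$ because $\rho_{aa}=1$. The $a$th ratio then has $A_1=\bPhi(D^\delta-D^0)$ and $A_2=p_\infty A_1$. By \eqref{eq:logconcave}, it also has $A_3\le\bPhi(D^\delta+D^0)\le p_\infty A_2$. It is therefore at least $(p_\infty-p_\infty^2)/(1-p_\infty^2)=p_\infty/(1+p_\infty)$. If no $\rho_{ab}$ is negative, then $A_3=0$ and the ratio equals $p_\infty$. \newline

\noindent\textbf{Part (b).} Let $N=K(n-K)$ and $\gamma=\alpha/\sqrt\nu$, and let $q$ be the $1-\gamma/N$ quantile of Student's distribution with $\nu-1$ degrees of freedom. With $\hat\rho_{ab}$ the correlations computed from $\hSigma$, set
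\[
\bar\rho_{ab}=\hat\rho_{ab}+q\sqrt{\frac{1-\hat\rho_{ab}^2}{\nu-1}},\qquad
\hat h_a^-=\min_{b:\,\bar\rho_{ab}>0}\frac{T_b^0}{\bar\rho_{ab}},\qquad
\hat h_a^+=\min_{b:\,\bar\rho_{ab}<0}\frac{T_b^0}{|\bar\rho_{ab}|}.
\]
Writing $H_a(t)=G\big(t/\sqrt{\nu+(T_a^\delta)^2}\,\big)$, our p-value is
\begin{equation}
\label{eq:variant}
\gamma+\max_a\frac{H_a(T_a^\delta)-H_a(T_a^\delta+\hat h_a^+)}{H_a(T_a^\delta-\hat h_a^-)-H_a(T_a^\delta+\hat h_a^+)}.
\end{equation}

For validity, fix $s$ and a null pair $a$, and define $y$ as in the proof of \Cref{prop:polyhedral}. Let $\theta=\E Y_0/v_0\le0$, and let $Z',L',U'$ be $Z,L,U$ shifted by $\theta$. Then
\[
Z'=\frac{Y_0}{v_0},\qquad L'=Z'-\min_{b:\,c_b>0}\frac{Y_b}{c_b},\qquad U'=Z'+\min_{b:\,c_b<0}\frac{Y_b}{|c_b|}.
\]
Put $Q=(Z'^2+|y|^2)^{1/2}$ and $V=Z'/Q$. Given $R$, $Q$ and $\cE$, the density of $V$ is proportional to $e^{\theta Qu}g(u)$ on $(L'/Q,U'/Q)\cap(-1,1)$. This law is stochastically no larger than the one with $\theta=0$. Hence
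\[
p^\circ=\frac{G(V)-G(U'/Q)}{G(L'/Q)-G(U'/Q)}\qquad\text{satisfies}\qquad P(p^\circ\le\alpha-\gamma\mid\cE)\le\alpha-\gamma .
\]

Let $\bar c_b=\bar\rho_{ab}\hat v_b\sqrt\nu/|y|$. Since $T_a^\delta=\sqrt\nu Z'/|y|$, the $a$th ratio in \eqref{eq:variant} is exactly $p^\circ$ with each $c_b$ replaced by $\bar c_b$ in the formulas for $L'$ and $U'$. Now $\bar c_b$ is the usual $1-\gamma/N$ upper confidence limit for the slope $c_b$ in the regression through the origin of $(\eta_b^\top\xi_k)_{k\le\nu}$ on $y$. So the event that $c_b\le\bar c_b$ for all $b$ has probability at least $1-\gamma$, and it is independent of $X$. On this event and $\cE$, the replacement can only raise $L'$ and $U'$, and so it can only raise the ratio. The conditional error is thus at most $(\alpha-\gamma)+\gamma=\alpha$.

For convergence, Chebyshev's inequality gives $q=O(\nu^{1/4})$, so $\bar\rho_{ab}\to\rho_{ab}$ in probability. Terms with $\rho_{ab}=0$ have $T^0_b/|\bar\rho_{ab}|\to\infty$, so $\hat h_a^\pm\to h_a^\pm$ in $(0,\infty]$. Together with \eqref{eq:clt} and $\gamma\to0$, this shows that \eqref{eq:variant} tends to $p_\Sigma$.

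\subsection{Proof of \Cref{thm:optimal}}
\label{sec:optimal_proof}

\noindent\textbf{Part (a).} Suppose that on $\{S=s\}$ the test rejects at a vector of statistics whose $(i,j)$ entry is $\tau\in(0,t_{1-\alpha/2})$. By monotonicity, it rejects whenever $T^0_{ij}\ge\tau$ and the other statistics are large enough. In the two-sample limit, its conditional error has limit inferior at least $2P(T^0_{ij}\ge\tau)>\alpha$. This contradicts validity. \newline

\noindent\textbf{Part (b).} By relabeling, it is enough to treat $S=\{1\}$ and $T^0_{12}<t_{1-\alpha/2}<T^0_{13}$. Let $x_j=(X_j,\xi_{1j},\dots,\xi_{\nu j})\in\R^{\nu+1}$, and set $w_1=x_1$, $w_2=x_1-x_2$ and $w_3=x_1-x_3$. The test is a function of $(w_1,w_2,w_3)$, whose law is equivalent to Lebesgue measure whenever $\Sigma$ is positive definite. We have $T^0_{1j}\ge t_{1-\alpha/2}$ exactly when $w_j$ lies in a closed circular cone $\cK$ around the first basis vector $e$, with some half-angle $\omega\in(0,\pi/2)$.

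For $\theta>0$, the ball with center $\theta e$ and radius $\theta\sin\omega$ lies in $\cK$. A point $w$ at angle $\omega'<\omega$ from $e$ is at distance $\theta\sin\omega'$ from $\theta e$ when $\theta=|w|/\cos\omega'$. The interior of $\cK$ is therefore covered by the balls $\{|w-\theta e|\le r\}$ with $\theta$ and $r$ rational and $r<\theta\sin\omega$.

Suppose the conclusion fails. Then for one such $(\theta,r)$ there is a set $A$ of positive Lebesgue measure on which the test rejects, $S=\{1\}$, $w_2\notin\cK$ and $|w_3-\theta e|\le r$. Take $w_1,w_2\sim N(0,I)$ and $w_3\sim N(\theta e,\varepsilon^2I)$, all independent. This is model \eqref{eq:model} with a positive definite $\Sigma$ and $\mu=(0,0,-\theta)$, so the null is true. For a constant $c>0$ that does not depend on $\varepsilon$,
\[
P(A)\ge c\,\varepsilon^{-(\nu+1)}e^{-r^2/(2\varepsilon^2)},\qquad
P(w_3\notin\cK)\le P\big(\chi^2_{\nu+1}>\theta^2\sin^2\omega/\varepsilon^2\big).
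\]
Since $r<\theta\sin\omega$, we have $P(A)>P(w_3\notin\cK)$ for small $\varepsilon$. The test rejects on the disjoint sets $A$ and $\{w_2\in\cK,\,w_3\in\cK\}$, and $P(w_2\in\cK)=\alpha/2$. Therefore
\[
P(\text{reject},\,S=\{1\})\ge\alpha/2-P(w_3\notin\cK)+P(A)>\alpha/2 .
\]
But $P(S=\{1\})\le P(X_1>X_2)=1/2$, so the conditional error exceeds $\alpha$. This is a contradiction.

\appendix

\section{Independent arms with unknown variances}
\label{sec:special_appdx}

Suppose arm $i$ consists of $m_i\ge2$ independent $N(\mu_i,\sigma_i^2)$ observations, with sample mean $X_i$ and sample variance $\hat\sigma_i^2$. Let $\tau_i$ be the $1-\alpha/2$ quantile of Student's distribution with $m_i-1$ degrees of freedom. The thresholds of \cite{Banerjee} are
\[
C_{ij}^2=\tau_i^2\hat\sigma_i^2/m_i+\tau_j^2\hat\sigma_j^2/m_j .
\]
The ratio $C_{ij}^2/v_{ij}^2$ is a non-random convex combination of $\tau_i^2\hat\sigma_i^2/\sigma_i^2$ and $\tau_j^2\hat\sigma_j^2/\sigma_j^2$. Since $x\mapsto\bPhi(\sqrt x)$ is convex, $2\,\E[\bPhi(C_{ij}/v_{ij})]\le\alpha$. By \Cref{thm:transfer}, these thresholds verify ranks at level $\alpha$ for all $n$, $K$, sample sizes and variances.

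Welch's thresholds are also functions of the sample variances alone. His test is only approximate, but by \Cref{thm:transfer} selection does not make it worse: the conditional error is at most the largest actual size of the two-sided pairwise Welch tests.

If every $m_i\ge4$, then \Cref{thm:method} and \Cref{cor:bound} apply as well, through a construction in the spirit of \cite{Scheffe}. Set $\nu=\min_im_i-1$ and fix $\nu$ orthonormal contrasts within each arm. Let $\xi_{ki}$ be the $k$th contrast in arm $i$ divided by $\sqrt{m_i}$. Then \eqref{eq:model} holds exactly, although the result depends on the choice of contrasts.

\section{Treating each pair separately fails}
\label{sec:naive_appdx}

Let $\delta>0$ and $\nu\ge3$, and consider rejecting when $p_\nu(T^\delta_{ij},T^0_{ij})\le\alpha$ for all $i\in S$ and $j\notin S$. We show that this rule is not valid conditional on $S$. Take $n=3$, $K=1$, $L\in(-\delta,0)$ and $\beta>\delta/|L|$. With $Z\sim N(0,1)$, let
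\[
X_1-X_2=\delta+Z,\qquad X_1-X_3=\beta(Z-L).
\]
Then $\Delta_{\{1\}}\le\delta$ and $\{S=\{1\}\}=\{Z>L\}$. For an independent $y\sim N(0,I_\nu)$,
\[
\frac{(T^\delta_{12},T^0_{12})}{\sqrt\nu}=\frac{(Z,\,Z+\delta)}{|y|},\qquad
\frac{(T^\delta_{13},T^0_{13})}{\sqrt\nu}=\frac{(Z-L-\delta/\beta,\,Z-L)}{|y|}.
\]
The coordinatewise minimum of these two points is $(Z,Z-L)/|y|$. By \Cref{lem:exact}, \Cref{thm:method}'s test has conditional error exactly $\alpha$ here, and the separate rule rejects whenever that test does.

The minimum can equal any $(x,w)$ with $w>x$. In particular it can equal $(x,f(x))$ for $x_\alpha<x<t_{1-\alpha/2}/\sqrt\nu$. When it does, each of the two points exceeds it in one coordinate, so both lie in the interior of $\Gamma$. The separate rule then rejects on a whole neighborhood of such data. That neighborhood contains a set of positive probability on which the minimum is outside $\Gamma$. The conditional error of the separate rule therefore exceeds $\alpha$.

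\section{How much power negative correlations add}
\label{sec:power_appdx}

Appendix A of \cite{Sood} reports an example with $n=5$, $K=1$, $\delta=0$ and $\alpha=0.1$, in which the test \eqref{eq:known} has conditional power $1.0$ and the rule $D^0\ge z_{1-\alpha/2}$ has conditional power about $0.057$. This would suggest that ignoring negative correlations, as \eqref{eq:paired} does, can be very costly. \Cref{thm:limit}(a) shows that the two figures cannot both be correct.

Indeed, $p_\Sigma\le0.1$ forces $p_\infty=2\bPhi(D^0)\le1/9$, so the two rules can disagree only when $1.59<D^0<1.65$. The probability that one of the four unit-variance Gaussians $D^0_{1j}$ falls in this interval is below $0.096$. In the example,
\[
P(S=\{1\})\ge1-\bPhi(2/\sqrt6)-3\,\bPhi(5/\sqrt{6.1})>0.72 .
\]
The two conditional powers therefore differ by less than $0.14$. This does not affect the theorems of \cite{Sood}.

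\end{document}
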